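\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools,bm,hyperref}
\usepackage[margin=2.1cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{clm}[thm]{Claim}
\DeclareMathOperator{\divergence}{div}
\DeclareMathOperator{\curl}{curl}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Leb}{\mathcal{L}}
\numberwithin{equation}{section}

\title{Nonexistence of Lagrangian Solutions to the Vlasov--Maxwell System\\ above the Cherenkov Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the two-species Vlasov--Maxwell system on the three-dimensional torus can fail to have a Lagrangian solution on any time interval, whenever particles are able to travel faster than electromagnetic waves. This covers the classical system, and the relativistic system in every dielectric of refractive index greater than one. The initial distribution functions are Lipschitz continuous and compactly supported, and the initial fields are H\"older continuous with every exponent less than $1/2$. These data have exactly one weak solution in the DiPerna--Lions class. It is renormalized and conserves energy, but in every representation of it as a superposition of characteristics, almost every initial point in an open set is followed by a non-atomic distribution of trajectories. The proof combines an exact travelling wave and a truncated relative energy with a stationary phase analysis of an infinite sequence of wave--particle resonances.
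\end{abstract}

\section{Introduction}
Our purpose is to decide whether every finite-energy state of a collisionless plasma can be continued in time by moving its particles along a flow. We show that this is false as soon as particles can outrun electromagnetic waves. Let $\T^3\coloneqq(\R/2\pi\mathbb{Z})^3$ and $T>0$. The densities $f_\pm(t,x,p)\ge0$ of two oppositely charged species and the fields $E(t,x)$, $B(t,x)$ are required to satisfy
\begin{alignat}{2}
\label{vl}\partial_tf_\pm+v(p)\cdot\nabla_xf_\pm\pm(E+v(p)\times B)\cdot\nabla_pf_\pm&=0&&\qquad\text{in }(0,T)\times\T^3\times\R^3,\\
\label{mx}\partial_tE-\curl B=-\bm{j},\qquad\partial_tB+\curl E&=0&&\qquad\text{in }(0,T)\times\T^3,\\
\label{ga}\divergence E=\rho,\qquad\divergence B&=0&&\qquad\text{in }(0,T)\times\T^3,
\end{alignat}
where
\[
\rho\coloneqq\int_{\R^3}(f_+-f_-)\dd p,\qquad\bm{j}\coloneqq\int_{\R^3}v(p)(f_+-f_-)\dd p .
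\]
The units are chosen so that electromagnetic waves have speed $1$. The velocity is $v=\nabla\Phi$, where the kinetic energy is
\[
\Phi(p)\coloneqq c^2\Big(\sqrt{1+|p|^2/c^2}-1\Big)\quad\text{if }c<\infty,\qquad\Phi(p)\coloneqq\tfrac12|p|^2\quad\text{if }c=\infty .
\]
Thus $c$ is the limiting speed of the particles. The value $c=1$ gives the relativistic system in vacuum. For $1<c<\infty$ we have a relativistic plasma in a homogeneous, non-dispersive dielectric of refractive index $c$, and $c=\infty$ gives the classical system. We assume throughout that $1<c\le\infty$.

The characteristics of the positive species are the solutions of
\begin{equation}\label{char}
X'=v(P),\qquad P'=E(t,X)+v(P)\times B(t,X).
\end{equation}
A solution is called Lagrangian if each density is the push-forward of its initial value under a flow of its characteristics. Smooth solutions have this property. For solutions that merely have finite energy, the question is whether some notion of flow survives.

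We begin with a short account of earlier work. In \cite{DLvm}, DiPerna and Lions constructed global weak solutions of the Vlasov--Maxwell system for bounded densities of finite energy; see also Rein \cite{Rein}. Their theory of flows \cite{DLode}, and its extensions by Bouchut \cite{Bou} and Ambrosio \cite{Amb}, require a full weak derivative of the force, which Maxwell's equations do not supply. For the Vlasov--Poisson system that derivative comes from elliptic regularity. There Bohun, Bouchut and Crippa \cite{BBC} constructed Lagrangian solutions for integrable densities, and Ambrosio, Colombo and Figalli \cite{ACF} showed that renormalized solutions are Lagrangian.

Less regularity is needed if the second-order structure of \eqref{char} is used. Champagnat and Jabin \cite{CJ} obtained a flow for time-independent bounded forces in $H^{3/4}$. Jabin and Masmoudi \cite{JM} obtained one for relativistic particles in electromagnetic fields with prescribed sources, under suitable assumptions, using the fact that the particles are slower than light. Bardos, Besse and Nguyen \cite{BBN} gave Onsager-type conditions for renormalization, valid for both the relativistic and the classical system, and listed the existence of Lagrangian solutions as an open question. The lack of a flow theory is also the obstruction identified by Ars\'enio and Saint-Raymond \cite{ASR} for the Vlasov--Maxwell--Boltzmann system. For smooth data, the recent preprints \cite{OAI} and \cite{Blow} establish, respectively, global regularity for the one-species relativistic system in vacuum and finite-time blow-up for the nonrelativistic system.

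Counterexamples for general divergence-free vector fields go back to Aizenman \cite{Aiz} and Depauw \cite{Dep}. The results closest to ours are those of Kneuss and Neves \cite{KN} and Pappalettera \cite{Pap}, who constructed divergence-free fields without a measure-preserving flow. In those papers the vector field can be designed freely. Here it must be a Lorentz force, its fields must solve \eqref{mx}--\eqref{ga}, and the conclusion must hold for every solution of the nonlinear Cauchy problem. As far as we know, no such example has been given before.

Our argument borrows several ideas. The use of an infinite sequence of ever finer operations is that of \cite{Aiz,Dep}. The description of a passage through resonance as a kick that depends on a phase is familiar from Chirikov's work \cite{Chi}. The uniqueness proof is a form of the energy--Casimir method \cite{HMRW}; a related treatment of fast particles appears in the uniqueness argument of \cite{Blow}.

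The rest of the paper is arranged as follows. Section 2 contains a formal identity, the notions of solution, and the data. The main result is stated in Section 3 and proved in Section 4. In Subsection 4.1 we show that the data have only one solution. In Subsections 4.2 and 4.3 we show that its characteristics are unique until they reach a certain plane in velocity space. Beyond that plane they meet infinitely many resonances, and Subsection 4.4 shows that these spread a certain phase almost uniformly over the circle. In Subsection 4.5 we deduce that no deterministic choice of characteristics is possible.

\section{Relative energy identity, notions of solution, and choice of the data}

\subsection{The formal relative energy identity}
Let $V\in\R^3$ with $|V|<c$. Suppose that a magnetic field $\bar B=\bar B(x-tV)$, together with
\begin{equation}\label{Ebar}
\bar E\coloneqq-V\times\bar B,
\end{equation}
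solves Maxwell's equations without sources. Put $H(p)\coloneqq\Phi(p)-V\cdot p$. Then $H(p)\to\infty$ as $|p|\to\infty$, and
\begin{equation}\label{lor}
\bar E+v\times\bar B=\nabla H\times\bar B,\qquad(\bar E+v\times\bar B)\cdot V=v\cdot\bar E .
\end{equation}
By the first identity, for every $h\in\R$ the function
\begin{equation}\label{fbar}
\bar f(p)\coloneqq(h-H(p))_+
\end{equation}
solves both Vlasov equations. The choice $f_+=f_-=\bar f$ gives $\rho=0$ and $\bm{j}=0$, so $(\bar f,\bar f,\bar E,\bar B)$ solves \eqref{vl}--\eqref{ga}.

For any other sufficiently regular solution, the conservation of mass, energy and $\|f_\pm\|_{L^2}$, the balance of momentum, and the second identity in \eqref{lor} give
\begin{multline*}
\frac{\mathrm{d}}{\mathrm{d}t}\bigg[\frac12\int\big(|E-\bar E|^2+|B-\bar B|^2\big)\dd x+\sum_\pm\iint\Big(\frac12(f_\pm-\bar f)^2+(H-h)_+f_\pm\Big)\dd x\dd p\bigg]\\
=-V\cdot\int\big(\rho\,(E-\bar E)+\bm{j}\times(B-\bar B)\big)\dd x .
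\end{multline*}
The right-hand side is quadratic in the distance between the two solutions and contains no derivative of $\bar B$. This will give uniqueness even though $\bar B$ is rough.

\subsection{Notions of solution and the data}
We call $(f_+,f_-,E,B)$ an \emph{admissible weak solution} on $[0,T]$ if the following conditions hold:
\begin{itemize}
\item $f_\pm$ are nonnegative and bounded, $\Phi f_\pm\in L^\infty(0,T;L^1)$, and $E,B\in L^\infty(0,T;L^2)$;
\item the equations \eqref{vl}--\eqref{ga} and the initial conditions hold in the sense of distributions;
\item for a.e.\ $t$ we have $\|f_\pm(t)\|_{L^1}=\|f_\pm(0)\|_{L^1}$, $\|f_\pm(t)\|_{L^2}\le\|f_\pm(0)\|_{L^2}$ and $\mathcal{E}(t)\le\mathcal{E}(0)$, where
\[
\mathcal{E}\coloneqq\iint\Phi\,(f_++f_-)\dd x\dd p+\frac12\int\big(|E|^2+|B|^2\big)\dd x .
\]
\end{itemize}
These are the properties of the solutions constructed in \cite{DLvm,Rein}.

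A \emph{representing measure} for $f_+$ is a finite Borel measure $\eta$ on $C([0,T];\T^3\times\R^3)$ that is concentrated on solutions of \eqref{char} and whose marginal at each time $t$ is $f_+(t)\dd x\dd p$. We disintegrate it with respect to the initial point $z=(x,p)$:
\[
\eta=\int\eta_z\,f_+(0,z)\dd z .
\]
We say that $f_+$ is \emph{Lagrangian} if it has a representing measure for which $\eta_z$ is a Dirac mass for $f_+(0)$-a.e.\ $z$. A solution is Lagrangian if both species are. This is a weak requirement: the flow need not be invertible, preserve Lebesgue measure, or have the semigroup property.

We now choose the data. Let $e_1,e_2,e_3$ be the standard basis of $\R^3$. Since $c>1$, we can fix an integer $N\ge1$ and a number $\sigma>0$ such that
\[
V\coloneqq\sqrt{1+N^{-2}}\;e_3,\qquad u_*\coloneqq\sigma e_2\qquad\text{satisfy}\qquad|V+u_*|<c .
\]
For $|V+u|<c$, let $p(u)$ be the momentum with $v(p(u))=V+u$. The matrix $M(u)\coloneqq\nabla^2\Phi(p(u))$ is symmetric and positive definite. Set $n\coloneqq(1,0,N)$ and, for integers $j\ge2$,
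\begin{gather*}
\lambda_j\coloneqq2^{j^4},\qquad s_j\coloneqq2^{-j^3},\qquad\theta_j\coloneqq2\sigma s_j,\qquad\varepsilon_j\coloneqq2^{-j^2},\\
\kappa_j\coloneqq\big(1-s_j^2,\,-2s_j,\,N(1+s_j^2)\big),\qquad d_j\coloneqq\big(2s_j,\,1-s_j^2,\,0\big).
\end{gather*}
Then $\lambda_j\kappa_j\in\mathbb{Z}^3$, the vector $d_j$ is orthogonal to $\kappa_j$ and to $V$, and the Cherenkov condition $\kappa_j\cdot V=|\kappa_j|$ holds. For $j\ge3$ define
\begin{equation}\label{delta}
\delta_j\coloneqq\frac{j^4}{\lambda_{j-1}\theta_{j-1}},\qquad a_j\coloneqq\lambda_j^{1/2}\delta_j .
\end{equation}
As $j\to\infty$,
\begin{equation}\label{par}
a_j=\lambda_j^{-1/2+o(1)},\qquad\delta_j=\lambda_j^{-1+o(1)},\qquad j^4\Big(\frac{\theta_j}{\theta_{j-1}}+\frac{\delta_{j+1}}{\delta_j}+\frac{\lambda_{j-1}}{\lambda_j}+\lambda_j^{-1/100}\Big)=o(\varepsilon_j).
\end{equation}

Let $\beta\coloneqq(\sigma\,n\cdot M(u_*)n)^{-1}$, $b_j\coloneqq\beta\,\kappa_j\times d_j$ and $b_\infty\coloneqq\beta\,n\times e_2$. For a large integer $j_0$ we define
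\begin{equation}\label{Bbar}
\bar B(y)\coloneqq b_\infty+\sum_{j\ge j_0}a_jb_j\cos(\lambda_j\kappa_j\cdot y),\qquad y=x-tV,
\end{equation}
and we define $\bar E$ by \eqref{Ebar}. Since $-V\times(\kappa_j\times d_j)=|\kappa_j|\,d_j$, each term of the series, with its electric field, is a plane wave solution of the source-free Maxwell equations. By \eqref{par}, $\bar E$ and $\bar B$ belong to $C^{0,\alpha}$ for every $\alpha<1/2$.

It remains to fix a neighbourhood of $u_*$ and the constant $h$. Put
\[
G_j(u)\coloneqq M(u)(u\times b_j)\quad(j\le\infty),\qquad\bm{G}(y,u)\coloneqq M(u)\big(u\times\bar B(y)\big).
\]
We have $n\cdot G_\infty(u_*)=1$, $\kappa_j\to n$, $b_j\to b_\infty$, and $(n-\kappa_j)\cdot u=\theta_j(u_2/\sigma+O(s_j))$ for bounded $u$. Hence there is a closed ball $\N$, with centre $u_*$ and radius $r$, on which $|V+u|<c$ and, for all sufficiently large $j_0$,
\begin{equation}\label{norm}
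0.9\le\kappa\cdot G_l(u)\le1.1,\qquad0.9\le\kappa\cdot\bm{G}(y,u)\le1.1,\qquad0.9\,\theta_i\le(n-\kappa_i)\cdot u\le1.1\,\theta_i
\end{equation}
for all $i,l\ge j_0$, $\kappa\in\{n,\kappa_i\}$ and $y\in\T^3$. We choose $h$ in \eqref{fbar} so that $\bar f(p(u))\ge1$ on $\N$.

We also require that $\sum_{j\ge j_0}a_j\lambda_j^{2/5}\le1$. Then $\bm{G}$ is bounded in $C^{0,2/5}(\T^3\times\N)$, uniformly in $j_0$. Finally, we take $t_0\in(0,1]$ with $t_0\sup|\bm{G}|\le r/4$. The final values of $j_0$ and $t_0$ are fixed in Claim \ref{back}. Unless stated otherwise, the letter $C$ and the symbol $O(\cdot)$ involve constants that depend only on $c,N,\sigma,r$ and $h$.

\section{The main result}
For $T>0$ consider the nonempty open set
\[
D_T\coloneqq\big\{(x,p(u)):\ x\in\T^3,\ |u-u_*|<r/4,\ -T/4<n\cdot u<0\big\},
\]
on which $\bar f\ge1$.

\begin{thm}\label{main}
Let $1<c\le\infty$, and let $\bar f$, $\bar E$, $\bar B$ be defined by \eqref{fbar}, \eqref{Ebar} and \eqref{Bbar}. Consider \eqref{vl}--\eqref{ga} with the initial data
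\begin{equation}\label{data}
f_+(0)=f_-(0)=\bar f\in C^{0,1}_c(\R^3),\qquad(E,B)(0)=(\bar E,\bar B)|_{t=0}\in\bigcap_{\alpha<1/2}C^{0,\alpha}(\T^3).
\end{equation}
\begin{itemize}
\item[(i)] For every $T>0$, the travelling wave $(\bar f,\bar f,\bar E,\bar B)$ is the only admissible weak solution on $[0,T]$.
\item[(ii)] Let $0<T\le t_0$, and let $\eta$ be any representing measure for $f_+=\bar f$ on $[0,T]$. Then $\eta_z$ has no atoms for a.e.\ $z\in D_T$.
\end{itemize}
In particular, there is no admissible Lagrangian solution with the data \eqref{data} on any time interval.
\end{thm}

Let $Z^J$ be the flow of \eqref{char} for the smooth fields obtained by keeping only the terms $j\le J$ in \eqref{Bbar}. Together with $f_\pm=\bar f$, these fields are also exact solutions of \eqref{vl}--\eqref{ga}, and they converge to $(\bar E,\bar B)$ in $C^{0,\alpha}$ for every $\alpha<1/2$.

\begin{cor}\label{cor}
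Let $0<T\le t_0$. For a.e.\ $z\in D_T$, the system \eqref{char} with the fields $(\bar E,\bar B)$ has uncountably many solutions on $[0,T]$ that start at $z$. Moreover, no subsequence of the maps $Z^J:D_T\to C([0,T];\T^3\times\R^3)$ converges in measure.
\end{cor}

The solution in Theorem \ref{main} conserves energy, and it is renormalized, since every function of $\bar f$ solves \eqref{vl}. Thus the implication from renormalized to Lagrangian, proved for the Vlasov--Poisson system in \cite{ACF}, fails here, and it cannot be restored by selecting a different admissible solution. If the densities are transported by flows that preserve Lebesgue measure, the conditions on the $L^1$ and $L^2$ norms hold automatically, by Jensen's inequality. For such solutions, admissibility only adds the energy inequality.

The hypothesis $c>1$ is needed for the choice of $V$. The theorem therefore says nothing about the relativistic system in vacuum, nor does it treat data of finite energy in the whole space.

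\section{Proof of the main result}

\subsection{Uniqueness of the admissible weak solution}
The travelling wave is an admissible weak solution by Subsection 2.1, because its energy and its Lebesgue norms are constant. Part (i) of the theorem thus reduces to the following statement.

\begin{clm}\label{uniq}
Every admissible weak solution with the data \eqref{data} coincides with $(\bar f,\bar f,\bar E,\bar B)$.
\end{clm}

\begin{proof}
The balance of momentum is not available for weak solutions, so we truncate it. Choose $\chi\in C_c^\infty(\R^3)$, with $0\le\chi\le1$, equal to $1$ near the compact set $\{H\le h+1\}\cup\{\Phi\le h+1\}$. Put
\[
\psi(p)\coloneqq\chi(p)\,V\cdot p,\qquad W\coloneqq\Phi-\psi-h=\chi H+(1-\chi)\Phi-h .
\]
On the support of $1-\chi$ we have $W\ge1$, and $W=\Phi-h$ for large $p$. Since $|v|\le C(1+\Phi)$, it follows that
\begin{equation}\label{Wl}
1+|v|\le CW_+\qquad\text{on }\operatorname{supp}(1-\chi).
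\end{equation}
Also $W=W_+-\bar f$ everywhere. Write $F=(E,B)$ and $\bar F=(\bar E,\bar B)$, and define
\[
\mathcal{G}(t)\coloneqq\frac12\|F-\bar F\|_{L^2}^2+\sum_\pm\iint\Big(\frac12(f_\pm-\bar f)^2+W_+f_\pm\Big)\dd x\dd p\ \ge0 .
\]
Then $\mathcal{G}(0)=0$ and, up to an additive constant,
\[
\mathcal{G}=\mathcal{E}+\sum_\pm\Big(\frac12\|f_\pm\|_{L^2}^2-h\|f_\pm\|_{L^1}-\iint\psi f_\pm\dd x\dd p\Big)-(F,\bar F)_{L^2}.
\]

We test \eqref{mx} with the smooth partial sums of $\bar F$. These converge uniformly and $\bm{j}\in L^\infty(0,T;L^1)$, so $\frac{\mathrm{d}}{\mathrm{d}t}(F,\bar F)_{L^2}=-\int\bm{j}\cdot\bar E\dd x$. We also test \eqref{vl} with $\psi$. Admissibility then gives, for a.e.\ $t$,
\begin{align*}
\mathcal{G}(t)\le{}&\int_0^t\!\iint\big[v\cdot\bar E-(\bar E+v\times\bar B)\cdot\nabla\psi\big](f_+-f_-)\dd x\dd p\dd t'\\
&-\int_0^t\!\iint\big[(E-\bar E)+v\times(B-\bar B)\big]\cdot\nabla\psi\;(f_+-f_-)\dd x\dd p\dd t'.
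\end{align*}
By \eqref{lor}, the first bracket vanishes outside $\operatorname{supp}(1-\chi)$. On that set it is bounded by $CW_+$, by \eqref{Wl} and the boundedness of $\bar F$. In the second integral we write $f_+-f_-=(f_+-\bar f)-(f_--\bar f)$ and apply the Cauchy--Schwarz inequality, using that $\psi$ has compact support. We obtain $\mathcal{G}(t)\le C\int_0^t\mathcal{G}$, and Gronwall's lemma gives $\mathcal{G}=0$.
\end{proof}

\subsection{The characteristics in the moving frame}
In the variables $Y=X-tV$ and $U=v(P)-V$, the system \eqref{char} for the fields $(\bar E,\bar B)$ reads
\begin{equation}\label{ode}
Y'=U,\qquad U'=\bm{G}(Y,U)=G_\infty(U)+\sum_{i\ge j_0}a_iG_i(U)\cos(\lambda_iy_i),\qquad y_i\coloneqq\kappa_i\cdot Y .
\end{equation}
We lift $Y$ to $\R^3$ when convenient. On $\N$, the Lebesgue measures $\mathrm{d}x\dd p$ and $\mathrm{d}y\dd u$ are comparable. The right-hand side of \eqref{ode} is continuous, so solutions exist and $Y\in C^2$. By the choice of $t_0$, the velocity of every solution considered below stays in $\N$. With $w\coloneqq n\cdot U$, the bounds \eqref{norm} give
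\begin{equation}\label{mono}
0.9\le w'\le1.1,\qquad0.9\le y_i''\le1.1,\qquad w-1.1\,\theta_i\le y_i'\le w-0.9\,\theta_i .
\end{equation}
The $i$th wave is resonant when $y_i'=0$, that is, when $w\approx\theta_i$. A particle therefore meets no resonance while $w\le0$. After crossing the plane $w=0$ it meets all of them, from the finest to the coarsest.

We use van der Corput's lemma in the following form (see \cite[Chapter VIII, \S1.2]{Stein}). Let $y\in C^2(I)$ on a compact interval $I$, with $y''\ge0.9$. Let $g\in C^1(I)$ and $\mu>0$. Then
\begin{equation}\label{vdc}
\Big|\int_Ig\,\mathrm{e}^{\mathrm{i}\mu y}\dd t\Big|\le C\min\Big\{\frac1{\mu^{1/2}},\ \frac1{\mu\min_I|y'|}\Big\}\Big(\sup_I|g|+\int_I|g'|\dd t\Big).
\end{equation}

To compare two solutions $(Y,U)$ and $(\tilde Y,\tilde U)$, we write $\Delta$ for the difference of corresponding quantities. We set
\[
I_i(t)\coloneqq\int_0^tG_i(U)\cos(\lambda_iy_i)\dd t',\qquad g_i\coloneqq G_i(\tilde U)\,\Delta y_i,\qquad y_i^\nu\coloneqq\tilde y_i+\nu\,\Delta y_i\quad(0\le\nu\le1).
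\]
Then
\begin{equation}\label{diff}
\Delta I_i(t)=\int_0^t\big(\Delta G_i(U)\big)\cos(\lambda_iy_i)\dd t'-\int_0^1\lambda_i\int_0^tg_i\sin(\lambda_iy_i^\nu)\dd t'\dd\nu,
\end{equation}
and
\begin{equation}\label{gi}
|\Delta G_i(U)|\le C|\Delta U|,\qquad|g_i|\le C|\Delta Y|,\qquad|g_i'|\le C\big(|\Delta Y|+|\Delta U|\big).
\end{equation}
Since $y_i^\nu$ is a convex combination of $y_i$ and $\tilde y_i$, it inherits any common bound on their first and second derivatives.

\subsection{Uniqueness of characteristics before the resonances}

\begin{clm}\label{back}
Let $j_0$ be sufficiently large and $t_0$ sufficiently small. Suppose that two solutions of \eqref{ode} on $[-t_1,0]$, where $t_1\le t_0$, have velocities in $\N$, agree at $t=0$, and have $w(0)=0$. Then they coincide.
\end{clm}

\begin{proof}
Let $D\coloneqq\sup_{[-t_1,0]}|\Delta U|$. Then $|\Delta Y(t)|\le|t|D$, so $|g_i(t)|\le C|t|D$ and $|g_i'|\le CD$. By \eqref{mono}, the function $y=y_i^\nu$ satisfies $|y'(t)|\ge0.9(|t|+\theta_i)$ and $|y''|\le1.1$. An integration by parts gives
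\[
\Big|\lambda_i\int_t^0g_i\sin(\lambda_iy)\dd t'\Big|\le\frac{|g_i(t)|}{|y'(t)|}+\int_t^0\Big(\frac{|g_i'|}{|y'|}+\frac{|g_i|\,|y''|}{|y'|^2}\Big)\dd t'\le CD\big(1+\log(1+\theta_i^{-1})\big).
\]
We insert this in \eqref{diff} and use \eqref{ode} to obtain
\[
D\le C\Big(t_0+\sum_{i\ge j_0}a_i\big(1+\log(1+\theta_i^{-1})\big)\Big)D .
\]
The series converges by \eqref{par}. We fix $j_0$ and $t_0$ so that the coefficient of $D$ on the right is less than $1$. Then $D=0$.
\end{proof}

\subsection{The cascade of resonances}
We next follow a particle from just before the $J$th resonance to just before the $m$th, where $J>m$. We show that shifting its starting point through one period of the $J$th wave spreads the phase of the $m$th wave almost uniformly, whichever solutions of \eqref{ode} are chosen. Put $\ell_J\coloneqq e_1/(\lambda_J\kappa_J\cdot e_1)$, so that $\lambda_J\kappa_J\cdot\ell_J=1$ and $|\ell_J|\le C/\lambda_J$.

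\begin{clm}\label{casc}
There are positive numbers $\gamma_m\to0$ with the following property. Let $m$ be large, and let
\[
J>m,\qquad y_0\in\T^3,\qquad|u_0-u_*|\le r/2,\qquad n\cdot u_0=\theta_J/2,\qquad\tau\in[\theta_m/5,\theta_m/2].
\]
For a closed arc $\Gamma\subset\R/2\pi\mathbb{Z}$, let $\Xi$ be the set of those $\xi\in[0,2\pi]$ for which some solution of \eqref{ode} satisfies
\begin{equation}\label{ic}
Y(0)=y_0+\xi\ell_J,\qquad U(0)=u_0
\end{equation}
and $\lambda_my_m(\tau)\in\Gamma$. Then $|\Xi|\le|\Gamma|+\gamma_m$.
\end{clm}

\begin{proof}
The set $\Xi$ is closed, by the Arzel\`a--Ascoli theorem. Fix one solution $(\tilde Y,\tilde U)$ with $\xi=0$, and let $(Y,U)$ be any solution that satisfies \eqref{ic}. Throughout the proof $m$ is large, and \eqref{par} is used repeatedly.

\emph{Step 1: time scales.} Put $\mathcal{W}_m\coloneqq[0,\tau]$ and $\mathcal{W}_k\coloneqq[0,2\theta_k]$ for $m<k\le J$. These intervals are nested. For $m<k\le J$, \eqref{mono} gives $\tilde y_k'(0)\in[-1.1\,\theta_k,-0.4\,\theta_k]$. Hence $\tilde y_k'$ has a unique zero $t_k$, and $t_k\in[\theta_k/3,5\theta_k/4]$. Put $t_m\coloneqq\tau$. The times $t_k$ do not depend on $(Y,U)$. We define the phases
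\[
\varphi_k\coloneqq\lambda_ky_k(t_k),\qquad\tilde\varphi_k\coloneqq\lambda_k\tilde y_k(t_k),\qquad m\le k\le J .
\]
By \eqref{mono}, both solutions satisfy
\begin{equation}\label{nonres}
y_i'\le-\frac{\theta_i}{2}\ \text{ on }\mathcal{W}_k\text{ for }i<k,\qquad y_m'\le-\frac{\theta_m}{4}\ \text{ on }\mathcal{W}_m,\qquad y_i'\ge\frac{\theta_J}{4}\ \text{ on }\mathcal{W}_m\text{ for }i>J .
\end{equation}

\emph{Step 2: the coarser waves.} Let $S(t)\coloneqq|\Delta Y(0)|+\int_0^t|\Delta U|\dd t'$, which bounds $|\Delta Y|$ on $[0,t]$. Let $m\le k\le J$ and $t\in\mathcal{W}_k$. For $i<k$, the estimates \eqref{vdc}--\eqref{gi} and \eqref{nonres} give $|\Delta I_i(t)|\le CS(t)/\theta_i$. The term $G_\infty$ contributes at most $CS(t)$ to $\Delta U(t)$. Since $\Delta U(0)=0$, we obtain
\begin{equation}\label{dU}
\Delta U(t)=\sum_{i\ge k}a_i\,\Delta I_i(t)+O\big(S(t)/\theta_{k-1}\big),\qquad t\in\mathcal{W}_k .
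\end{equation}
We integrate this in time. Because $\theta_k/\theta_{k-1}$ is small, the last term can be absorbed, and
\begin{equation}\label{S}
S(t)\le C\Big(\lambda_J^{-1}+\sum_{i\ge k}a_i\int_0^t|\Delta I_i|\dd t'\Big),\qquad t\in\mathcal{W}_k .
\end{equation}
By \eqref{vdc}, every solution satisfies
\begin{equation}\label{kick}
a_i|I_i|\le Ca_i\lambda_i^{-1/2}=C\delta_i\qquad\text{on }\mathcal{W}_m,\text{ for all }i .
\end{equation}
Since $\lambda_J^{-1}\le\theta_k\delta_k$, it follows from \eqref{dU}--\eqref{kick} that
\begin{equation}\label{rough}
|\Delta Y|\le C\theta_k\delta_k,\qquad|\Delta U|\le C\delta_k\qquad\text{on }\mathcal{W}_k .
\end{equation}

In particular, $|y_k'(t_k)|\le C\delta_k\le\lambda_k^{-0.9}$ for $k>m$. Hence
\begin{equation}\label{away}
|y_k'(t)|\ge\tfrac12|t-t_k|\qquad\text{if }t\in\mathcal{W}_m\text{ and }|t-t_k|\ge\lambda_k^{-1/2}.
\end{equation}
By \eqref{vdc}, we then have $|I_k(t)|\le C\min\{\lambda_k^{-1/2},(\lambda_k(t_k-t))^{-1}\}$ for $t<t_k$. For $k=m$, \eqref{nonres} gives instead $|I_m|\le C/(\lambda_m\theta_m)$. In both cases
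\begin{equation}\label{self}
a_k\int_0^{t_k}|I_k|\dd t\le Ca_k\lambda_k^{-1}\log\lambda_k\le\lambda_k^{-5/4},\qquad m\le k\le J .
\end{equation}
The same bound holds for the reference solution. Thus the $k$th wave has almost no effect on its own phase $\varphi_k$.

\emph{Step 3: the kick at a resonance.} Let $m<j\le J$, and put
\[
A_j\coloneqq\tilde y_j''(t_j)\in[0.9,1.1],\qquad\tilde G_j\coloneqq G_j(\tilde U(t_j)),\qquad\varrho\coloneqq\lambda_j^{-0.45}.
\]
The interval $|t-t_j|\le\varrho$ lies in $\mathcal{W}_j$. On it, \eqref{rough} shows that $(Y,U)(t)$ is within $C\varrho$ of $(\tilde Y,\tilde U)(t_j)$. By the H\"older continuity of $\bm{G}$,
\[
y_j''(t)=A_j+O(\varrho^{2/5}),\qquad G_j(U(t))=\tilde G_j+O(\varrho).
\]
As $|y_j'(t_j)|\le\lambda_j^{-0.9}$ and $\lambda_j\varrho^{12/5}=\lambda_j^{-0.08}$, Taylor's formula yields
\[
\lambda_jy_j(t)=\varphi_j+\tfrac12\lambda_jA_j(t-t_j)^2+O(\lambda_j^{-0.08}),\qquad|t-t_j|\le\varrho .
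\]
The error terms contribute $O(\varrho\lambda_j^{-0.08})=O(\lambda_j^{-0.53})$ to $I_j$. By \eqref{away} and \eqref{vdc}, the region $|t-t_j|\ge\varrho$ contributes $O((\lambda_j\varrho)^{-1})=O(\lambda_j^{-0.55})$. The same bound holds for the tails of the Fresnel integral
\[
\int_\R\mathrm{e}^{\mathrm{i}\lambda_jA_jt^2/2}\dd t=\Big(\frac{2\pi}{\lambda_jA_j}\Big)^{1/2}\mathrm{e}^{\mathrm{i}\pi/4}.
\]
Therefore
\begin{equation}\label{sp}
a_jI_j(t)=\delta_j\Big[\sqrt{2\pi/A_j}\;\tilde G_j\cos\big(\varphi_j+\tfrac\pi4\big)+O(\lambda_j^{-0.03})\Big],\qquad2\theta_j\le t\le\tau .
\end{equation}

\emph{Step 4: a recursion for the phases.} Let $m\le k<J$ and $j\coloneqq k+1$. By \eqref{delta}, $\lambda_k\theta_k\delta_j=j^4$. Hence \eqref{S}, \eqref{kick} and \eqref{self} give $S(t_k)\le Cj^4/\lambda_k$. We now insert \eqref{dU} in
\[
\varphi_k-\tilde\varphi_k=\lambda_k\kappa_k\cdot\Delta Y(0)+\lambda_k\kappa_k\cdot\int_0^{t_k}\Delta U\dd t .
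\]
All contributions other than that of the $j$th wave are $O(\varepsilon_k)$:
\begin{itemize}
\item the initial difference contributes $O(\lambda_k/\lambda_{k+1})$;
\item the last term of \eqref{dU} contributes $O(j^4\theta_k/\theta_{k-1})$;
\item the $k$th wave contributes $O(\lambda_k^{-1/4})$, by \eqref{self};
\item the waves $i>j$ contribute $O(j^4\delta_{j+1}/\delta_j)$, by \eqref{kick}.
\end{itemize}
For the $j$th wave we use \eqref{kick} on $[0,2\theta_j]$ and \eqref{sp} on $[2\theta_j,t_k]$. The resulting errors are $O(j^4\theta_j/\theta_k+j^4\lambda_j^{-0.03})=O(\varepsilon_k)$. We arrive at
\begin{equation}\label{rec}
\varphi_k=R_j(\varphi_j)+O(\varepsilon_k),\qquad R_j(\varphi)\coloneqq\tilde\varphi_k+K_j\Big(\cos\big(\varphi+\tfrac\pi4\big)-\cos\big(\tilde\varphi_j+\tfrac\pi4\big)\Big),
\end{equation}
where, by \eqref{norm},
\[
K_j\coloneqq j^4\,\frac{t_k}{\theta_k}\,\sqrt{2\pi/A_j}\;\kappa_k\cdot\tilde G_j\in[j^4/C,\,Cj^4].
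\]
The maps $R_j$ depend only on the reference solution.

For $k=J$, \eqref{nonres} and \eqref{vdc} give $|I_i|\le C/(\lambda_i\theta_J)$ for all $i>J$. Together with \eqref{S} and \eqref{self}, this yields $S(t_J)\le C/\lambda_J$. Then \eqref{dU} shows that $\Delta Y(t_J)=\xi\ell_J+O(\varepsilon_J/\lambda_J)$, so that
\begin{equation}\label{top}
\varphi_J=\tilde\varphi_J+\xi+O(\varepsilon_J).
\end{equation}

Define $\Theta(\xi)\coloneqq R_{m+1}\circ\dots\circ R_J(\tilde\varphi_J+\xi)$. The map $R_j$ has Lipschitz constant at most $Cj^4$. Hence \eqref{rec} and \eqref{top} imply that
\begin{equation}\label{err}
|\varphi_m-\Theta(\xi)|\le\omega_m\coloneqq C\sum_{k\ge m}2^{-k^2}C^k(k!)^4 .
\end{equation}
The series converges, so $\omega_m\to0$.

\emph{Step 5: equidistribution.} Let $\varphi$ be uniformly distributed on the circle and let $K\ge2$. Then $K\cos\varphi$ has the density $q(s)=\pi^{-1}(K^2-s^2)^{-1/2}$ on $(-K,K)$. Let $\hat q$ be the restriction of $q$ to $[-K+1,K-1]$, extended by zero. The mass of $q-\hat q$ and the total variation of the function $\hat q$ are both $O(K^{-1/2})$. For every $s$, the sum $\sum_{l\in\mathbb{Z}}\hat q(s+2\pi l)$ differs from $(2\pi)^{-1}\int\hat q$ by at most that total variation. Consequently, the law of $K\cos\varphi$ modulo $2\pi$ is within $CK^{-1/2}$ of the uniform law, in total variation distance.

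Thus $R_j$ maps the uniform law on the circle to a law within $Cj^{-2}$ of it. Push-forwards do not increase total variation distances. If $\xi$ is uniform on $[0,2\pi]$, the law of $\Theta(\xi)$ modulo $2\pi$ is therefore within $C\sum_{j>m}j^{-2}\le C/m$ of the uniform law. By \eqref{err}, for $\xi\in\Xi$ the point $\Theta(\xi)$ lies within $\omega_m$ of $\Gamma$. Hence $|\Xi|\le|\Gamma|+2\omega_m+C/m$, and the claim follows.
\end{proof}

\subsection{Passage to the limit with $J$ and completion of the proof}
From now on we use the variables $(y,u)$, and $\Leb$ denotes Lebesgue measure.

\begin{clm}\label{noflow}
Let $0<T\le t_0$, and let $A\subset D_T$ be a Borel set of positive measure. There is no Borel map that assigns to each $z\in A$ a solution $Z(\cdot,z)=(Y,U)$ of \eqref{ode} on $[0,T]$ with $Z(0,z)=z$, in such a way that, for some constant $C_0$,
\begin{equation}\label{comp}
Z(t,\cdot)_\#(\Leb|_A)\le C_0\,\Leb\qquad\text{for all }t\in[0,T].
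\end{equation}
\end{clm}

\begin{proof}
Suppose that such a map exists. In this proof $C$ may also depend on $C_0$. Every trajectory satisfies $|U-u_*|\le r/2$ on $[0,T]$. By \eqref{mono}, it reaches the plane $w=0$ at a unique time $t_*(z)<T/3$.

Let $\Pi$ be the orthogonal projection onto $n^\perp$. For small $s\ge0$, define the crossing point
\[
\zeta_s(z)\coloneqq\big(t,\,Y(t),\,\Pi U(t)\big)\in\R\times\T^3\times n^\perp,\qquad\text{where }w(t)=s .
\]
Then $\zeta_s\to\zeta_0$ uniformly as $s\to0$. By Claim \ref{back}, the map $\zeta_0$ is injective.

We first show that
\begin{equation}\label{flux}
(\zeta_s)_\#(\Leb|_A)\le C\,\Leb .
\end{equation}
Let $\mathcal{K}$ be a compact set, and let $\mathcal{O}\supset\mathcal{K}$ be open. If $\epsilon>0$ is small and $\zeta_s(z)\in\mathcal{K}$, then during the time $\epsilon$ that follows the crossing we have $(t,Y,\Pi U)\in\mathcal{O}$ and $s\le w\le s+1.1\,\epsilon$. Integrating \eqref{comp} in time gives $\epsilon\,|\{\zeta_s\in\mathcal{K}\}|\le C\epsilon\,|\mathcal{O}|$. This proves \eqref{flux}.

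Let $m$ be large. By the pigeonhole principle, there is an interval $\mathcal{I}\subset[0,T/2]$ of length $\theta_m/4$ such that the set $A_m\coloneqq\{z\in A:t_*(z)\in\mathcal{I}\}$ satisfies
\begin{equation}\label{low}
|A_m|\ge\frac{|A|}{2T}\,\theta_m .
\end{equation}
Put $T_m\coloneqq\sup\mathcal{I}+\theta_m/4\le T$, and let $\varphi(z)\coloneqq\lambda_my_m(T_m)\in\R/2\pi\mathbb{Z}$. For $z\in A_m$ we have $T_m-t_*(z)\in[\theta_m/4,\theta_m/2]$.

Fix a closed arc $\Gamma$. For $J>m$, let $F_J$ be the set of points $(t,y,\Pi u)$ with
\[
T_m-t\in[\theta_m/5,\theta_m/2],\qquad|u-u_*|\le r/2,\qquad n\cdot u=\theta_J/2,
\]
such that some solution of \eqref{ode} passing through $(y,u)$ at time $t$ has $\lambda_my_m(T_m)\in\Gamma$. This set is closed, by the Arzel\`a--Ascoli theorem. For large $J$, it contains $\zeta_{\theta_J/2}(z)$ whenever $z\in A_m$ and $\varphi(z)\in\Gamma$.

Let $\phi\ge0$ be a continuous function with compact support on $\R\times\T^3\times n^\perp$. Below, $\ell_J$ acts by translation in the variable $y$. By \eqref{flux}, translation invariance and Claim \ref{casc},
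\begin{align*}
\int_{A_m\cap\{\varphi\in\Gamma\}}\phi(\zeta_{\theta_J/2}(z))\dd z&\le C\int\phi\,\mathbf{1}_{F_J}\dd\zeta=\frac{C}{2\pi}\int\!\!\int_0^{2\pi}(\phi\,\mathbf{1}_{F_J})(\zeta+\xi\ell_J)\dd\xi\dd\zeta\\
&\le C\big(|\Gamma|+\gamma_m\big)\int\sup_{0\le\xi\le2\pi}\phi(\zeta+\xi\ell_J)\dd\zeta .
\end{align*}
Letting $J\to\infty$, we find that
\begin{equation}\label{thin}
(\zeta_0)_\#\big(\Leb|_{A_m\cap\{\varphi\in\Gamma\}}\big)\le C\big(|\Gamma|+\gamma_m\big)\,\Leb .
\end{equation}

Now partition the circle into finitely many disjoint arcs $\Gamma_l$ of length at most $\gamma_m$, and put $A_{m,l}\coloneqq A_m\cap\{\varphi\in\Gamma_l\}$. Since $\zeta_0$ is injective and Borel, the sets $\zeta_0(A_{m,l})$ are pairwise disjoint, and they are Borel sets by the Lusin--Souslin theorem \cite[Theorem 15.1]{Kec}. They all lie in $\mathcal{I}\times\T^3\times\Pi\N$, which has measure at most $C\theta_m$. We apply \eqref{thin} to the closure of each $\Gamma_l$ and sum, to obtain
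\[
|A_m|=\sum_l|A_{m,l}|\le C\gamma_m\sum_l|\zeta_0(A_{m,l})|\le C\gamma_m\theta_m .
\]
Since $\gamma_m\to0$, this contradicts \eqref{low} for large $m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Part (i) is Claim \ref{uniq}. Suppose that (ii) fails. Then there are $a>0$ and a Borel set $A\subset D_T$ of positive measure such that, for every $z\in A$, the measure $\eta_z$ is concentrated on characteristics starting at $z$ and has an atom of mass at least $a$. The set
\[
\{(z,Z):z\in A,\ \eta_z(\{Z\})\ge a\}
\]
is Borel and has finite, nonempty sections. By the Lusin--Novikov theorem \cite[Theorem 18.10]{Kec}, we can choose one such atom $Z(\cdot,z)$ as a Borel function of $z$. Since $\bar f\ge1$ on $D_T$,
\[
a\,Z(t,\cdot)_\#(\mathrm{d}x\dd p|_A)\le\bar f\dd x\dd p\qquad\text{for all }t\in[0,T].
\]
In the variables $(y,u)$ this implies \eqref{comp}, which contradicts Claim \ref{noflow}. This proves (ii).

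Finally, an admissible Lagrangian solution on some time interval would equal the travelling wave, by (i). Its restriction to an interval $[0,T]$ with $T\le t_0$ would then contradict (ii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Each flow $Z^J$ preserves Lebesgue measure and the function $H$. The images of $\bar f\dd x\dd p$ under the maps $z\mapsto Z^J(\cdot,z)$ therefore have all their time marginals equal to $\bar f$. They are carried by a fixed compact set of uniformly Lipschitz curves. Because the fields converge uniformly, any weak limit point of these measures is a representing measure $\eta$ for $\bar f$. By Theorem \ref{main}(ii), $\eta_z$ is a non-atomic probability measure on the characteristics starting at $z$, for a.e.\ $z\in D_T$. Hence there are uncountably many such characteristics.

If a subsequence of $Z^J$ converged in measure on $D_T$, a further subsequence would converge almost everywhere. Its limit would be a Borel family of characteristics satisfying \eqref{comp}, contrary to Claim \ref{noflow}.
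\end{proof}

\end{document}
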